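\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{testing}{Lemma (the Testing Lemma)}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{selberg}{Theorem 2}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Lip}{{\rm Lip}}

\begin{document}

\title[Stable non-periodic minimizing measures]
{Stable non-periodic minimizing measures\\ for full shifts over free groups and large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the full shift over $\mathbb Z$, the functions with a periodic minimizing measure contain an open dense subset of the space of Lipschitz functions. We prove that this fails over every large group, in particular over non-abelian free groups and hyperbolic surface groups. For every word metric and every H\"older exponent, there is an open set of functions whose only minimizing measure has no atom. Over a non-abelian free group, a single measure has this property for every modulus of continuity, however strong. Over an arbitrary group of exponential growth, typical periodic optimization fails for small H\"older exponents. The main tool is an invariant measure, built from a tower of expander graphs, whose pattern frequencies are forced by its support with a constant independent of the scale.
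\end{abstract}
\maketitle

\section{Introduction}
The subject of ergodic optimization is the set of invariant measures which give an observable its least possible mean. Let a group $G$ act by homeomorphisms on a compact metric space, and write $\mathcal M$ for the set of invariant Borel probability measures. For a continuous function $\phi$, a measure $\mu\in\mathcal M$ is called {\it $\phi$-minimizing} if
$$\int\phi\, d\mu=\min\left\{\int\phi\, d\nu\colon\nu\in\mathcal M\right\}.$$
For the shift action on configurations indexed by $G$, these are the invariant ground states of a lattice model with energy $\phi$ per site. A measure is {\it periodic} if it is equidistributed on a finite orbit. A non-periodic ground state which survives all small changes of the energy is a model of a stable quasicrystal, see Mi\k{e}kisz \cite{Mie97}.

For a single hyperbolic map, Hunt and Ott \cite{HunOtt96} and Yuan and Hunt \cite{YuaHun99} predicted that a typical regular function has a periodic minimizing measure. This property is known as {\it typical periodic optimization}; the surveys \cite{Boc18,Jen19} describe its history. Contreras \cite{Con16} established it for an open dense set of Lipschitz functions over expanding maps, and Huang {\it et al} \cite{HLMXZ} extended the result to invertible hyperbolic systems. Quas and Siefken \cite{QuaSie12} had earlier treated functions on the full shift whose variations decay superexponentially. Versions with prevalence in place of genericity are due to Bochi and Zhang \cite{BocZha16}, to Ding, Li and Zhang \cite{DinLiZha} and, for Lipschitz functions, to Hao, Koval and Li \cite{HaoKovLi}. Counterexamples have been found by weakening the hypotheses. Those of Huang, Jenkinson, Xu and Zhang \cite{HJXZa,HJXZb} are subshifts which are not of finite type, and that of Jiang, Li and Sun \cite{JiaLiSun} uses a modulus of continuity weaker than any H\"older one.

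One may ask whether the theorem of Contreras persists for full shifts over other groups. For $\mathbb Z^2$, aperiodic tilings are the obvious candidates for counterexamples, although Gonschorowski, Quas and Siefken \cite{GonQuaSie21} showed that the Robinson tiling is not stable. Free groups offer no such candidate, and in this respect they resemble $\mathbb Z$. Bowen \cite{Bow03} proved that over a free group the invariant measures with finite support are dense. His argument also shows that a subshift of finite type which carries an invariant measure contains a finite orbit, and that every locally constant function has a periodic minimizing measure. To our knowledge, the question has remained open for free groups.

We answer it in the negative, for free groups and for many others. Let $G$ be an infinite group with a finite symmetric generating set $S$. Write $|g|$ for the word length and put $B_n=\{g\in G\colon|g|\leq n\}$. Fix an integer $p\geq2$ and let $G$ act on
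$$\Sigma=\{0,1,\ldots,p-1\}^G$$
by $(gx)(h)=x(hg)$. From now on $\mathcal M$ refers to this action. A {\it modulus} is a sequence $\omega=\{\omega_n\}_{n\geq0}$ of positive numbers which decreases to $0$. It defines a distance on $\Sigma$ by
$$d_\omega(x,x')=\omega_n,\quad\text{where $n$ is least with }x|_{B_n}\neq x'|_{B_n}.$$
If $\omega_n=\theta^n$ with $\theta\in(0,1)$, we write $d_\theta$. Let $\Lip(\Sigma,d_\omega)$ be the space of real-valued Lipschitz functions with the norm $\max|\phi|+\Lip(\phi)$, where $\Lip(\phi)$ is the least Lipschitz constant. As $\theta$ varies, the spaces $\Lip(\Sigma,d_\theta)$ run through all H\"older classes.

The group $G$ is {\it large} if a subgroup of finite index maps onto the free group of rank two. Examples are non-abelian free groups, ${\rm SL}_2(\mathbb Z)$, fundamental groups of closed hyperbolic surfaces, braid groups on at least three strands, and fundamental groups of closed hyperbolic $3$-manifolds \cite{Ago13}.

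\begin{theorema}
Let $G$ be large, and let $S$ and $p\geq2$ be arbitrary. There is a non-atomic measure $\mu\in\mathcal M$ with the following properties:
\begin{itemize}
\item[-] the support of $\mu$ contains no finite orbit;
\item[-] for each $\theta\in(0,1)$ there is a non-empty open set $\mathscr O\subset\Lip(\Sigma,d_\theta)$ such that $\mu$ is the only $\phi$-minimizing measure for all $\phi\in\mathscr O$.
\end{itemize}
\end{theorema}

The stability in Theorem A comes from a quantitative form of unique ergodicity. An {\it $n$-cylinder} is a subset of $\Sigma$ obtained by prescribing $x|_{B_n}$. For a signed measure $\zeta$ on $\Sigma$, let $\|\zeta\|_n$ be the sum of $|\zeta(A)|$ over all $n$-cylinders $A$. Let $\mu\in\mathcal M$ have support $K$. For $\nu\in\mathcal M$ put
$$\delta_n(\nu)=\nu\{x\in\Sigma\colon\text{the $n$-cylinder of $x$ does not meet }K\}.$$
Borrowing a word from coding theory, we call $\mu$ {\it testable with lag $\ell\geq0$} if there are constants $C$ and $n_0$ such that
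\begin{equation}\label{test}
\|\nu-\mu\|_n\leq C\,\delta_{n+\ell}(\nu)\quad\text{for all $\nu\in\mathcal M$ and all $n\geq n_0$.}
\end{equation}
Thus a measure which seldom shows a forbidden pattern has nearly the same pattern frequencies as $\mu$. It is essential that neither $C$ nor $\ell$ depends on $n$.

\begin{testing}
Let $G$ be large, and let $S$ and $p\geq2$ be arbitrary. Then $\mathcal M$ contains a non-atomic measure which is testable with some lag.
\end{testing}

Theorem A is deduced from this lemma as follows.

\begin{proof}[Proof of Theorem A]
Let $\mu$ be given by the Testing Lemma, with support $K$ and lag $\ell$. If $\nu\in\mathcal M$ and $\nu(K)=1$, then $\delta_n(\nu)=0$ for all $n$, and \eqref{test} gives $\nu=\mu$. As $\mu$ has no atom, $K$ contains no finite orbit. For $\omega_n=\theta^n$ the ratio $\omega_n/\omega_{n+\ell}$ is constant. Hence Lemma \ref{lock} below applies, and it provides the required neighborhood $\mathscr O$ of the function $d_\theta(\,\cdot\,,K)$.
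\end{proof}

To prove the Testing Lemma we let $G$ act on finitely many copies of the boundary of the binary tree, and code this action into $\Sigma$. Two elements of $G$ act as automorphisms of the tree, and their Schreier graphs on its levels are expanders. They force an almost invariant measure to be almost uniform, with the same constant on every level. Expanders have long been used in complexity theory to make a system of equalities robust in this way \cite{PapYan91}. A third element acts as the two-sided shift and makes the action expansive. The delicate point is to keep the lag bounded: no element of $B_n$ should see much deeper into the tree than the powers of the shift which are available in $B_n$ (See Lemma \ref{hom}).

Over $\mathbb Z$, periodic optimization is easier to obtain when the modulus decays faster. One might therefore expect that a strong enough modulus restores it over free groups. Our second result rules this out.

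\begin{theoremb}
Let $G$ be a free group of finite rank at least two, let $S$ consist of a free basis and its inverses, and let $p\geq2$. There is a non-atomic measure $\mu\in\mathcal M$ with the following property: for {\rm every} modulus $\omega$ there is a non-empty open set $\mathscr O\subset\Lip(\Sigma,d_\omega)$ such that $\mu$ is the only $\phi$-minimizing measure for all $\phi\in\mathscr O$.
\end{theoremb}

For Theorem B the lag has to be zero. We achieve this by replacing the shift with three linear maps. They are arranged so that every linear form which becomes visible at radius $n+1$ is already visible at radius $n$ from a neighboring site.

Prevalent sets are dense, so the probabilistic form of typical periodic optimization fails together with the topological one.

\begin{corone}
In each of the spaces in Theorems A and B, the set of functions with a periodic minimizing measure is neither dense nor prevalent.
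\end{corone}

In particular, none of the positive results of \cite{BocZha16,Con16,DinLiZha,HaoKovLi,QuaSie12} recalled above extends to non-abelian free groups. If only small H\"older exponents are wanted, then largeness can be replaced by a growth condition.

\begin{theoremc}
Suppose $\gamma=\lim_{n\to\infty}|B_n|^{1/n}>1$, and let $\theta\in(1/\gamma,1)$. There is a non-empty open subset of $\Lip(\Sigma,d_\theta)$ in which no function has a periodic minimizing measure.
\end{theoremc}

We do not treat groups of subexponential growth, nor the range $\theta\leq1/\gamma$ for groups which are not large.

Four sections follow. Sect.2 collects the tools shared by our two constructions, and the Testing Lemma is proved in Sect.3. Theorems B and C are proved in Sect.4 and Sect.5 respectively.

\section{Preliminaries}
We first show that testability implies stability. We then describe the class of actions from which testable measures will be obtained.

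\subsection{A criterion for stability}
The next lemma bounds the Wasserstein distance from $\nu$ to $\mu$ by the mean distance to the support of $\mu$. Bounds of this kind are the usual way to lock a measure, see \cite{BocZha16,Bou08} for periodic measures and \cite{HJXZb} for Sturmian ones.

\begin{lemma}\label{lock}
Let $\mu\in\mathcal M$ have support $K$ and be testable with lag $\ell$. Let $\omega$ be a modulus with $\sup_n\omega_n/\omega_{n+\ell}<\infty$, and put $\phi_0=d_\omega(\,\cdot\,,K)$. There is $\varepsilon>0$ such that $\mu$ is the only $(\phi_0+\psi)$-minimizing measure whenever $\Lip(\psi)<\varepsilon$.
\end{lemma}
\begin{proof}
Let $\psi$ have Lipschitz constant $L$. Regard $\Sigma$ as the only $(-1)$-cylinder. For $n\geq-1$, the image of an $n$-cylinder $A$ under $\psi$ has diameter at most $L\omega_{n+1}$. By induction on $n$ we can therefore choose closed intervals $I_A\supset\psi(A)$ of length $L\omega_{n+1}$ such that $I_A\subset I_{A'}$ whenever $A\subset A'$. Let $\psi_n$ be equal to $\min I_A$ on each $n$-cylinder $A$. Then $\psi_{-1}$ is constant, $\psi_n\to\psi$ uniformly, and $0\leq\psi_n-\psi_{n-1}\leq L(\omega_n-\omega_{n+1})$. Since $\|\cdot\|_n$ is non-decreasing in $n$, \eqref{test} gives
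\begin{align*}
\left|\int\psi\,d\nu-\int\psi\,d\mu\right|
&\leq L\sum_{n\geq0}(\omega_n-\omega_{n+1})\|\nu-\mu\|_n\\
&\leq CL\sum_{n\geq0}(\omega_n-\omega_{n+1})\,\delta_{\max\{n,n_0\}+\ell}(\nu)
\end{align*}
for all $\nu\in\mathcal M$.

For $x\notin K$ let $r(x)$ be the least $r$ such that the $r$-cylinder of $x$ misses $K$. Then $\phi_0(x)=\omega_{r(x)}$ and $\delta_k(\nu)=\nu\{x\notin K\colon r(x)\leq k\}$. The last sum is thus the $\nu$-integral of the function which equals $0$ on $K$, $\omega_0$ where $r(x)\leq n_0+\ell$, and $\omega_{r(x)-\ell}$ elsewhere. This function is at most $M\phi_0$, where
$$M=\max\left\{\frac{\omega_0}{\omega_{n_0+\ell}},\ \sup_{n\geq0}\frac{\omega_n}{\omega_{n+\ell}}\right\}.$$
As $\int\phi_0\,d\mu=0$, we obtain
$$\int(\phi_0+\psi)\,d\nu-\int(\phi_0+\psi)\,d\mu\geq(1-CML)\int\phi_0\,d\nu.$$
If $\nu\neq\mu$, then $\nu(K)<1$ by \eqref{test}, and so $\int\phi_0\,d\nu>0$. Take $\varepsilon=1/(CM)$.
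\end{proof}

\subsection{Expansion on the binary tree}
Let $Y$ be the space of binary sequences $y=(y_1,y_2,\ldots)$ with the $(1/2,1/2)$-Bernoulli measure. Let $\mathcal Y_k$ be its partition according to the first $k$ digits. A {\it tree automorphism} is a homeomorphism of $Y$ which permutes the elements of $\mathcal Y_k$ for every $k$. Such a map preserves the Bernoulli measure.

We use the following standard consequence of Selberg's $3/16$ theorem.

\begin{selberg}{\rm (\cite{Sel65}, see \cite[Chapter 4]{Lub94})}
Let $\Gamma$ be a congruence subgroup of ${\rm SL}_2(\mathbb Z)$ with a finite generating set $S'$. There is $c>0$ such that for every $N\geq1$ and every subset $E$ of the image $\overline\Gamma$ of $\Gamma$ in ${\rm SL}_2(\mathbb Z/N)$ with $|E|\leq|\overline\Gamma|/2$,
$$\sum_{s\in S'}|sE\,\triangle\, E|\geq c|E|.$$
\end{selberg}

For a function $\rho$ on a finite set, $\bar\rho$ denotes its mean value and $|\rho|_1$ the sum of its absolute values.

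\begin{lemma}\label{expand}
There are tree automorphisms $\alpha$, $\beta$ and a constant $C_0$ such that for all $k\geq1$ and all $\rho\colon\mathcal Y_k\to\mathbb R$,
$$|\rho-\bar\rho|_1\leq C_0\left(|\rho\circ\alpha-\rho|_1+|\rho\circ\beta-\rho|_1\right).$$
\end{lemma}
\begin{proof}
Let $\Gamma$ be Sanov's subgroup, generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It consists of the matrices in ${\rm SL}_2(\mathbb Z)$ with even off-diagonal entries and with diagonal entries congruent to $1$ modulo $4$. So it is a congruence subgroup, and its images modulo $2^j$ are $2$-groups of unbounded order. Hence the chain of kernels of these reductions can be refined to a chain $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ with $[\Gamma_k:\Gamma_{k+1}]=2$. The sets $\Gamma/\Gamma_k$ are the levels of a rooted binary tree on which $\Gamma$ acts. Identify its boundary with $Y$ so that $\Gamma/\Gamma_k$ corresponds to $\mathcal Y_k$, and let $\alpha$, $\beta$ be given by the two generators.

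Each $\Gamma/\Gamma_k$ is an equivariant quotient, with fibers of equal size, of the image of $\Gamma$ modulo some $2^j$. Applying Theorem 2 to preimages we get
$$|\alpha E\,\triangle\,E|+|\beta E\,\triangle\,E|\geq c|E|$$
for all $E\subset\mathcal Y_k$ with $|E|\leq2^{k-1}$. Let $t_0$ be a median of $\rho$. Use this inequality for $E=\{\rho>t\}$ when $t>t_0$ and for $E=\{\rho<t\}$ when $t<t_0$, and integrate in $t$. The result is
$$|\rho\circ\alpha-\rho|_1+|\rho\circ\beta-\rho|_1\geq c\,|\rho-t_0|_1\geq\frac c2\,|\rho-\bar\rho|_1.\qedhere$$
\end{proof}

We fix $\alpha$ and $\beta$ for the rest of the paper.

\subsection{Skew products}
Let $Q$ be a finite set with a marked point $o$, and put $Z=Q\times Y$. We call the sets $\{q\}\times Y$ {\it sheets}. Let $m$ be the product of the uniform probability on $Q$ and the Bernoulli measure. An action of $G$ on $Z$ by homeomorphisms is {\it admissible} if it satisfies three conditions:
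\begin{itemize}
\item[(S1)] $|Q|\geq21$, and $G$ permutes the sheets transitively;
\item[(S2)] $m$ is invariant;
\item[(S3)] there are elements $u$, $v$ and $t_q$ $(q\in Q)$ of $G$ such that for all $y\in Y$,
$$u(o,y)=(o,\alpha y),\quad v(o,y)=(o,\beta y),\quad t_q(o,y)=(q,y).$$
\end{itemize}
In the remainder of this section an admissible action is given. Let $\mathcal Z_k$ be the partition of $Z$ into the sets $\{q\}\times A$ with $q\in Q$, $A\in\mathcal Y_k$. For a signed measure $\zeta$ and a finite family $\mathcal A$ of disjoint Borel sets, put $\|\zeta\|_{\mathcal A}=\sum_{A\in\mathcal A}|\zeta(A)|$.

\begin{lemma}\label{equi}
Put $C_1=2|Q|(1+2C_0)$. Let $k\geq1$, and let $\lambda$ be a probability measure on $Z$ such that $\|g_*\lambda-\lambda\|_{\mathcal Z_k}\leq\varepsilon$ for all the elements $g$ listed in {\rm(S3)}. Then $\|\lambda-m\|_{\mathcal Z_k}\leq C_1\varepsilon$.
\end{lemma}
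\begin{proof}
Define $\rho_q\colon\mathcal Y_k\to\mathbb R$ by $\rho_q(A)=\lambda(\{q\}\times A)$. By (S3), each of $|\rho_q-\rho_o|_1$, $|\rho_o\circ\alpha-\rho_o|_1$ and $|\rho_o\circ\beta-\rho_o|_1$ is at most $\varepsilon$. Lemma \ref{expand} gives $\sum_q|\rho_q-\bar\rho_o|_1\leq C_1\varepsilon/2$. In other words, $\|\lambda-tm\|_{\mathcal Z_k}\leq C_1\varepsilon/2$ for some $t\in\mathbb R$. Comparing total masses we get $|1-t|\leq C_1\varepsilon/2$, and the lemma follows.
\end{proof}

The only purpose of the next lemma, and of the number $21$, is to let us code with two symbols.

\begin{lemma}\label{color}
There is a function $f_0\colon Q\setminus\{o\}\to\{0,1\}$ such that for any distinct $q,q'\in Q$, some $g\in G$ satisfies $gq\neq o$, $gq'\neq o$ and $f_0(gq)\neq f_0(gq')$.
\end{lemma}
\begin{proof}
By transitivity, $G$ has at most $|Q|-1$ orbits on ordered pairs of distinct points of $Q$. Each orbit is a regular bipartite graph between two copies of $Q$. By K\"onig's theorem it contains the graph of a permutation of $Q$, and this permutation has no fixed point. From its cycles we can select at least $|Q|/3$ pairwise disjoint pairs in the orbit, and at least $|Q|/3-1$ of these avoid $o$. A uniformly random $f_0$ is constant on each of the selected pairs with probability at most $2^{1-|Q|/3}$. Since $(|Q|-1)2^{1-|Q|/3}<1$ for $|Q|\geq21$, some $f_0$ works for all orbits.
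\end{proof}

\subsection{Coding and lifting of measures}\label{coding}
Define $f\colon Z\to\{0,1\}$ by $f(o,y)=y_1$ and $f(q,y)=f_0(q)$ for $q\neq o$. The {\it coding map} $\pi\colon Z\to\Sigma$ is given by
$$\pi(z)(h)=f(hz).$$
It is continuous and equivariant. Hence $\mu=\pi_*m$ belongs to $\mathcal M$, and its support is $K=\pi(Z)$. The numbers $\delta_n(\nu)$ below refer to this $K$.

Let $U\subset G$ be finite. We say $A\subset Z$ is {\it $U$-readable} if $\pi(z)|_U$ determines whether $z\in A$. In this case $g^{-1}A$ is $Ug$-readable. By Lemma \ref{color} we can fix an integer $n_1$ such that all sheets are $B_{n_1}$-readable.

\begin{lemma}\label{lift}
For every $\nu\in\mathcal M$ and $n\geq0$ there is a probability measure $\lambda$ on $Z$ with the following properties:
\begin{itemize}
\item[(a)] $\|\pi_*\lambda-\nu\|_n\leq2\delta_n(\nu)$;
\item[(b)] if $U\cup Ug\subset B_n$ and $\mathcal A$ is a family of disjoint $U$-readable sets, then
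$$\|g_*\lambda-\lambda\|_{\mathcal A}\leq4\delta_n(\nu)\quad\text{and}\quad
\|\lambda-m\|_{g^{-1}\mathcal A}\leq\|\lambda-m\|_{\mathcal A}+4\delta_n(\nu).$$
\end{itemize}
\end{lemma}
\begin{proof}
For each $n$-cylinder $A$ which meets $K$, place the mass $\nu(A)$ at a point of $\pi^{-1}A$. Place the remaining mass $\delta_n(\nu)$ anywhere in $Z$. The resulting measure $\lambda$ satisfies (a).

For $A\in\mathcal A$ let $\widehat A$ be the set of $x\in\Sigma$ which agree on $U$ with a point of $\pi(A)$. The sets $\widehat A$ are disjoint, and $\pi^{-1}\widehat A=A$. Both $\widehat A$ and $g^{-1}\widehat A$ are unions of $n$-cylinders, and they have the same $\nu$-measure. Applying (a) to the two families $\{\widehat A\}$ and $\{g^{-1}\widehat A\}$ gives the first inequality in (b). The second follows from the first because $m$ is invariant.
\end{proof}

\section{On the proof of the Testing Lemma}
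In this section $G$ is large. We fix a subgroup $H_0$ of finite index and a homomorphism $\Phi$ from $H_0$ onto the free group $\mathbb F$ with basis $a$, $b$.

\subsection{Almost additivity of lengths}
Let $|w|_{\mathbb F}$ be the length of $w\in\mathbb F$ as a reduced word, and put
$$N(w)=\min\{|h|\colon h\in H_0,\ \Phi(h)=w\}.$$
The function $N$ is subadditive and satisfies $N(w^{-1})=N(w)$.

\begin{lemma}\label{add}
There are integers $L,D\geq1$ such that:
\begin{itemize}
\item[(a)] $|w|_{\mathbb F}\leq LN(w)$ for all $w\in\mathbb F$;
\item[(b)] $N(w_2w_1)\geq N(w_1)+N(w_2)-D$ if there is no cancellation in the product $w_2w_1$ of reduced words.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a set $\mathcal T$ of representatives of $G/H_0$ which contains the identity. Extend $\Phi$ to a map on $G$ by $\Phi(th)=\Phi(h)$ for $t\in\mathcal T$, $h\in H_0$. For $s\in S$ and $g\in G$, the element $\Phi(sg)\Phi(g)^{-1}$ has the form $\Phi(t'^{-1}st)$ with $t,t'\in\mathcal T$. Let $L$ bound the lengths of these finitely many elements. Then $\Phi(g)$ and $\Phi(sg)$ are within distance $L$ of each other in the Cayley tree of $\mathbb F$ for left multiplication.

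Given $w$, take $h=s_r\cdots s_1\in H_0$ with $s_i\in S$, $r=N(w)$ and $\Phi(h)=w$. Put $g_i=s_i\cdots s_1$. The points $\Phi(g_0),\ldots,\Phi(g_r)$ lead from the identity to $w$ in jumps of size at most $L$. This proves (a).

If $w=w_2w_1$ without cancellation, then every path in the tree from the identity to $w$ passes through $w_1$. Hence $\Phi(g_i)=w'w_1$ for some $i$ and some $w'$ with $|w'|_{\mathbb F}\leq L$. Write $g_i=th_1$ with $t\in\mathcal T$, $h_1\in H_0$, and put $h_2=hh_1^{-1}=hg_i^{-1}t$. Then
$$\Phi(h_1)=w'w_1,\quad\Phi(h_2)=w_2w'^{-1},\quad|h_1|+|h_2|\leq r+2|t|.$$
It follows that $N(w_1)+N(w_2)\leq N(w)+2|t|+2N(w')$. As $t$ and $w'$ range over finite sets, (b) holds.
\end{proof}

\subsection{Choice of the action on the fiber}
Listing the integers as $0,1,-1,2,-2,\ldots$ identifies $Y$ with $\{0,1\}^{\mathbb Z}$. Let $\sigma$ be the homeomorphism of $Y$ which corresponds to the two-sided shift. The first $2k+1$ digits of $y$ are then the numbers $(\sigma^jy)_1$ with $|j|\leq k$.

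We say a map $T\colon Y\to Y$ has {\it depth at most $j$} if, for every $k\geq0$, the first $2k+1$ digits of $Ty$ are determined by the first $2(k+j)+1$ digits of $y$. These bounds add under composition. Tree automorphisms have depth $0$, and $\sigma^{\pm1}$ have depth at most $1$.

\begin{lemma}\label{hom}
There are a subgroup $H$ of $G$ with $21\leq[G:H]<\infty$ and a homomorphism $\chi$ from $H$ to the group of measure-preserving homeomorphisms of $Y$ such that:
\begin{itemize}
\item[(a)] $\chi(H)$ contains $\sigma$, $\alpha$ and $\beta$;
\item[(b)] for every $h\in H$ there is an integer $k\geq0$ such that $\chi(h)$ has depth at most $k$ and
$$\{\sigma^j\colon|j|\leq k\}\subset\chi\left(H\cap B_{|h|+3D}\right).$$
\end{itemize}
\end{lemma}
\begin{proof}
The proof has two parts.
\medskip

\noindent{\it Step 1: \underline{Construction.}}
We complete a finite part of a Schreier graph, as in the proof of M. Hall's theorem \cite{Hal49}. The Schreier graph of $\mathbb F/\langle a\rangle$ is a tree together with one loop, labelled $a$, at the base vertex $*$. Let $V$ be the ball of radius $R$ about $*$, where $R\geq2DL$ is so large that $|V|\geq21$. The generators $a$ and $b$ define partial injections of $V$. Extend them to permutations. This gives a transitive action of $\mathbb F$ on $V$. Its Schreier graph consists of a spanning tree, the loop at $*$, and $|V|$ new edges. All endpoints of new edges are at distance $R$ from $*$.

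Attach the map $\sigma$ to the loop at $*$, the maps $\alpha$ and $\beta$ to two of the new edges, and the identity to all other edges. An edge traversed backwards carries the inverse map. A word in the stabilizer $\mathbb F_*$ of $*$, read from right to left, describes a closed path at $*$. Composing the maps along this path defines a homomorphism $\chi_0$ on $\mathbb F_*$. Put
$$H=\{h\in H_0\colon\Phi(h)\in\mathbb F_*\}\quad\text{and}\quad\chi=\chi_0\circ\Phi.$$
Then $[H_0:H]=|V|$ and $\chi_0(a)=\sigma$. Closed paths which use one new edge once and otherwise stay in the spanning tree produce $\alpha$ and $\beta$. So (a) holds.
\medskip

\noindent{\it Step 2: \underline{Comparison of depth and length.}}
Let $h\in H$. Write the reduced word $\Phi(h)$ as
$$\Phi(h)=w_r\,a^{j_r}\,w_{r-1}\cdots w_1\,a^{j_1}\,w_0,$$
where the factors $a^{j_i}$ are the maximal runs of the path along the loop at $*$. Put $k=\sum_i|j_i|$. Then $\chi(h)$ has depth at most $k$. If $r=0$, then $k=0$ and there is nothing more to prove.

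Suppose $r\geq1$. For $0<i<r$, the word $w_i$ describes a non-trivial closed path at $*$ which does not backtrack and avoids the loop. Such a path must use a new edge. Hence $|w_i|_{\mathbb F}\geq R$, and Lemma \ref{add}(a) gives $N(w_i)\geq2D$. Applying Lemma \ref{add}(b) $2r$ times and then subadditivity, we obtain
$$|h|\geq N(\Phi(h))\geq\sum_{i=1}^rN(a^{|j_i|})+2D(r-1)-2rD\geq N(a^k)-2D.$$
For $|j|\leq k$, one more use of Lemma \ref{add}(b) gives $N(a^j)\leq N(a^k)+D\leq|h|+3D$. So some $h'\in H_0$ with $|h'|\leq|h|+3D$ satisfies $\Phi(h')=a^j$. This element lies in $H$, and $\chi(h')=\sigma^j$.
\end{proof}

\subsection{End of the proof of the Testing Lemma}
It remains to induce $\chi$ to $G$ and to apply the results of Sect.2.

\begin{proof}[Proof of the Testing Lemma]
Let $Q=G/H$ and let $o$ be the trivial coset. Choose coset representatives $t_q$, with $t_o$ the identity. Let $G$ act on $Z=Q\times Y$ by
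$$g(q,y)=\left(gq,\ \chi(t_{gq}^{-1}\,g\,t_q)\,y\right).$$
Choose $u,v\in H$ with $\chi(u)=\alpha$ and $\chi(v)=\beta$. With these elements the action is admissible. Let $\pi$ and $\mu=\pi_*m$ be as in Sect.\ref{coding}, and let $\tau$ be the largest of the lengths $|u|$, $|v|$, $|t_q|$.

For $n\geq0$ let $k(n)$ be the largest integer $k$ such that
$$\{\sigma^j\colon|j|\leq k\}\subset\chi\left(H\cap B_{n+2\tau+3D}\right).$$
It is finite because $\sigma$ has infinite order, and it tends to infinity with $n$. Put $\mathcal P_n=\mathcal Z_{2k(n)+1}$ and $\ell_0=n_1+3\tau+3D$. We claim:
\begin{itemize}
\item[(i)] $\pi(z)|_{B_n}$ is constant on each element of $\mathcal P_n$;
\item[(ii)] each element of $\mathcal P_n$ is $B_{n+\ell_0}$-readable.
\end{itemize}
If $g\in B_n$, then $h=t_{gq}^{-1}gt_q$ has length at most $n+2\tau$. By Lemma \ref{hom}(b), $\chi(h)$ has depth at most $k(n)$. So $f(g(q,y))$ depends only on $q$ and the first $2k(n)+1$ digits of $y$, which proves (i).

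For (ii), recall that $\pi(q,y)|_{B_{n_1}}$ determines $q$. Given $|j|\leq k(n)$, take $h\in H\cap B_{n+2\tau+3D}$ with $\chi(h)=\sigma^j$. Then $ht_q^{-1}\in B_{n+\ell_0}$ and
$$\pi(q,y)(ht_q^{-1})=f(o,\sigma^jy)=(\sigma^jy)_1.$$
These numbers are the first $2k(n)+1$ digits of $y$, so (ii) holds.

By (ii) the map $\pi$ is injective, and hence $\mu$ is non-atomic. Put $\ell=\ell_0+\tau$. Given $\nu\in\mathcal M$ and $n\geq0$, let $\lambda$ be the measure from Lemma \ref{lift} for the radius $n+\ell$. By (ii) and Lemma \ref{lift}(b) with $U=B_{n+\ell_0}$, we have $\|g_*\lambda-\lambda\|_{\mathcal P_n}\leq4\delta_{n+\ell}(\nu)$ for all $g\in B_\tau$. Lemma \ref{equi} gives $\|\lambda-m\|_{\mathcal P_n}\leq4C_1\delta_{n+\ell}(\nu)$. From (i) and Lemma \ref{lift}(a) we conclude that
$$\|\nu-\mu\|_n\leq\|\nu-\pi_*\lambda\|_{n+\ell}+\|\lambda-m\|_{\mathcal P_n}\leq(2+4C_1)\,\delta_{n+\ell}(\nu).\qedhere$$
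\end{proof}

\section{On the proof of Theorem B}
Now $G$ is free, and $a$, $b$ are two distinct elements of the basis in $S$. The linear algebra is prepared in Sect.\ref{linear}. In Sect.\ref{action} we define an admissible action and determine what each ball reveals about a point. In Sect.\ref{zero} we show that the resulting measure is testable with lag zero.

\subsection{Three linear maps}\label{linear}
Regard $Y$ as a vector space over $\mathbb Z/2$. Let $L_k$ be the space of linear forms spanned by the coordinates $y_1,\ldots,y_k$, with $L_0=\{0\}$. For $k\geq1$ exactly three subspaces lie strictly between $L_{k-1}$ and $L_{k+1}$. They are obtained by adjoining $y_k$, $y_{k+1}$ or $y_k+y_{k+1}$ to $L_{k-1}$, and their union is $L_{k+1}$. We call them the {\it intermediate spaces of order $k$}. This is the configuration of a lattice and its three neighbors in the Bruhat--Tits tree with residue field $\mathbb Z/2$, see \cite{Ser80}.

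For a subspace $W$ of some $L_k$ and a signed measure $\zeta$ on $Y$, let $\|\zeta\|_W$ be the sum of $|\zeta(A)|$ over the elements $A$ of the partition generated by $W$. The partition generated by $L_k$ is $\mathcal Y_k$.

\begin{lemma}\label{three}
Let $W_0,W_1,W_2$ be the intermediate spaces of order $k$. Every finite signed measure $\zeta$ on $Y$ satisfies
$\|\zeta\|_{L_{k+1}}\leq5\max_j\|\zeta\|_{W_j}$.
\end{lemma}
\begin{proof}
For a subspace $W$ put
$$F_W(y)=\sum_{\xi\in W}(-1)^{\xi(y)}\int(-1)^{\xi}\,d\zeta.$$
Each element $A$ of the partition generated by $W$ has Bernoulli measure $1/|W|$, and $F_W=|W|\,\zeta(A)$ on $A$. Hence $\|\zeta\|_W$ is the $L^1$ norm of $F_W$ for the Bernoulli measure. A form in $L_{k+1}\setminus L_{k-1}$ belongs to exactly one $W_j$, so
$$F_{L_{k+1}}=F_{W_0}+F_{W_1}+F_{W_2}-2F_{L_{k-1}}.$$
Since $\|\zeta\|_{L_{k-1}}\leq\|\zeta\|_{W_0}$, the lemma follows.
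\end{proof}

For a linear map $T$ of $Y$ write $T^*W=\{\xi\circ T\colon\xi\in W\}$.

\begin{lemma}\label{glue}
There are measure-preserving linear homeomorphisms $T_0={\rm id}$, $T_1$, $T_2$ of $Y$ such that the intermediate spaces of order $k$ are
\begin{itemize}
\item[-] $T_0^*L_k$, $T_1^*L_k$, $T_2^*L_k$, if $k\geq2$ is even;
\item[-] $(T_0^{-1})^*L_k$, $(T_1^{-1})^*L_k$, $(T_2^{-1})^*L_k$, if $k\geq1$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
The map $(s,t)\mapsto(t,s+t)$ of $(\mathbb Z/2)^2$ has order three, and it permutes the three non-zero linear forms cyclically. Let $P$ apply this map to all pairs $(y_{2i-1},y_{2i})$, $i\geq1$. Let $P'$ fix $y_1$ and apply it to all pairs $(y_{2i},y_{2i+1})$, $i\geq1$. For even $k$, the map $P^*$ preserves $L_k$, while $P'^*$ permutes the intermediate spaces of order $k$ cyclically. For odd $k$ the roles of $P$ and $P'$ are exchanged. Put $T_j=P^jP'^j$. Then $T_j^*L_k=(P'^j)^*L_k$ for even $k$, and $(T_j^{-1})^*L_k=(P^{-j})^*L_k$ for odd $k$.
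\end{proof}

\subsection{Construction of the action}\label{action}
Let $Q=\mathbb Z/21$ and $o=0$. Write $d(q,q')$ for the distance in this cycle, which is at most $10$. Define an action of $G$ on $Z=Q\times Y$ by
$$b(q,y)=(q+1,y),\qquad
a(q,y)=\begin{cases}
(1,T_1y)&\text{if }q=0;\\
(0,T_2^{-1}y)&\text{if }q=1;\\
(2,\alpha y)&\text{if }q=2;\\
(3,\beta y)&\text{if }q=3;\\
(q,y)&\text{otherwise,}
\end{cases}$$
and let the other elements of the basis act trivially. This action is admissible. In (S3) we take $u=b^{-2}ab^2$, $v=b^{-3}ab^3$, and for $t_q$ a power of $b$, so that all these elements belong to $B_{10}$. Let $\pi$ and $\mu=\pi_*m$ be as in Sect.\ref{coding}.

Put $q_k=0$ for odd $k$ and $q_k=1$ for even $k$. The generators $b$, $a$, $a^{-1}$ map the sheet $0$ to the sheet $1$ by $T_0$, $T_1$, $T_2$ respectively, and their inverses map it back. So Lemma \ref{glue} yields the following for every $k\geq1$:
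\begin{itemize}
\item[(T)] exactly three elements of $S$ map the sheet $q_{k+1}$ to the sheet $q_k$. If $T$ runs through the maps of $Y$ by which they do so, then $T^*L_k$ runs through the intermediate spaces of order $k$.
\end{itemize}
For $n\geq0$ and $q\in Q$ define
$$k(n,q)=\max\{k\geq1\colon k-1+d(q,q_k)\leq n\},$$
with $k(n,q)=0$ if there is no such $k$.

\begin{lemma}\label{read}
The coding map has the following properties:
\begin{itemize}
\item[(a)] for $k\geq1$, the restriction of $\pi(q_k,y)$ to $B_{k-1}$ determines the first $k$ digits of $y$;
\item[(b)] for $n\geq0$ and $q\in Q$, the first $k(n,q)$ digits of $y$ determine the restriction of $\pi(q,y)$ to $B_n$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k=1$, (a) holds because $f(0,y)=y_1$. Assume it for $k$, and let $z=(q_{k+1},y)$. The restriction $\pi(z)|_{B_k}$ determines $\pi(sz)|_{B_{k-1}}$ for every $s\in S$. By (T), it therefore determines $\xi(y)$ for all $\xi$ in the three intermediate spaces of order $k$, that is, for all $\xi\in L_{k+1}$. This proves (a).

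We prove (b) by induction on $n$. For $n=0$ it follows from the definition of $f$. Let $n\geq1$. The restriction $\pi(z)|_{B_n}$ is determined by $f(z)$ and by $\pi(sz)|_{B_{n-1}}$, $s\in S$. Let $s(q,y)=(q',Ty)$ and $k=k(n-1,q')$. It suffices to show that the first $k(n,q)$ digits of $y$ determine the first $k$ digits of $Ty$, and we may assume $k\geq1$.

Since $d(q,q')\leq1$, we have $k(n,q)\geq k$. This settles the case where $T$ is a tree automorphism. Otherwise $\{q,q'\}=\{0,1\}$. Then $q'=q_k$. Indeed, if $q'=q_{k+1}$, then $k\leq n-1$, and $k+1$ would also satisfy the condition which defines $k(n-1,q')$. Consequently $q=q_{k+1}$ and $k\leq n$, so $k(n,q)\geq k+1$. By (T) we have $T^*L_k\subset L_{k+1}$, which completes the induction.
\end{proof}

\subsection{Testability with lag zero}\label{zero}
The next lemma sharpens the Testing Lemma for free groups.

\begin{lemma}\label{lagzero}
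The measure $\mu$ of Sect.\ref{action} is non-atomic and testable with lag $0$.
\end{lemma}
\begin{proof}
Let $\mathcal A_k$ be the family of sets $\{q_k\}\times A$, $A\in\mathcal Y_k$. For $k>n_1$ these sets are $B_{k-1}$-readable, by Lemma \ref{read}(a). Translating them by powers of $b$, we see that the elements of $\mathcal Z_k$ are $B_{k+9}$-readable. In particular $\pi$ is injective, and $\mu$ is non-atomic.

Let $\nu\in\mathcal M$ and $n\geq n_1+20$. Take $\lambda$ from Lemma \ref{lift} for the radius $n$, and put
$$\varepsilon=4\delta_n(\nu)\quad\text{and}\quad e_k=\|\lambda-m\|_{\mathcal A_k}.$$

\noindent{\it Step 1: \underline{The level $n-19$.}}
The elements of $\mathcal Z_{n-19}$ are $B_{n-10}$-readable. Lemma \ref{lift}(b) gives $\|g_*\lambda-\lambda\|_{\mathcal Z_{n-19}}\leq\varepsilon$ for all $g\in B_{10}$. By Lemma \ref{equi},
$$e_{n-19}\leq C_1\varepsilon.$$

\noindent{\it Step 2: \underline{The last twenty levels.}}
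Let $n-19\leq k\leq n$. Let $\zeta$ be the restriction of $\lambda-m$ to the sheet $q_{k+1}$, viewed as a signed measure on $Y$. Take one of the three generators $s$ in (T), with its map $T$. The family $s^{-1}\mathcal A_k$ is the partition of this sheet generated by $T^*L_k$. Since $B_{k-1}\cup B_{k-1}s\subset B_n$, Lemma \ref{lift}(b) gives $\|\zeta\|_{T^*L_k}\leq e_k+\varepsilon$. From (T) and Lemma \ref{three} we get $e_{k+1}\leq5(e_k+\varepsilon)$, and hence $e_{k+1}+2\varepsilon\leq5(e_k+2\varepsilon)$. Together with Step 1 this yields
\begin{equation}\label{ek}
e_k+2\varepsilon\leq C_2\varepsilon\quad\text{for }n-19\leq k\leq n+1,
\end{equation}
where $C_2=5^{20}(C_1+2)$.
\medskip

\noindent{\it Step 3: \underline{Transfer to all sheets.}}
Let $q\in Q$ and $k=k(n,q)$. Then $n-9\leq k\leq n+1$. Let $g$ be the power of $b$ of length $d(q,q_k)$ which sends $q$ to $q_k$. By the definition of $k(n,q)$ we have $B_{k-1}\cup B_{k-1}g\subset B_n$. The family $g^{-1}\mathcal A_k$ consists of the sets $\{q\}\times A$, $A\in\mathcal Y_k$. Lemma \ref{lift}(b) and \eqref{ek} give
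$$\sum_{A\in\mathcal Y_{k(n,q)}}\left|(\lambda-m)(\{q\}\times A)\right|\leq e_k+\varepsilon\leq C_2\varepsilon.$$
By Lemma \ref{read}(b), $\pi$ maps each of these sets into a single $n$-cylinder. Summing over $q$ we obtain $\|\pi_*\lambda-\mu\|_n\leq21C_2\varepsilon$. With Lemma \ref{lift}(a),
$$\|\nu-\mu\|_n\leq(2+84C_2)\,\delta_n(\nu).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mu$ be the measure in Lemma \ref{lagzero}. For $\ell=0$, every modulus satisfies the hypothesis of Lemma \ref{lock}. That lemma provides the open set $\mathscr O$.
\end{proof}

\section{On the proof of Theorem C}
No testable measure is needed here. We penalize configurations which look periodic on a large ball, and improve any periodic measure by adding sparse noise.

\begin{proof}[Proof of Theorem C]
Fix $\kappa\in(1/\theta,\gamma)$. Since $\kappa^{-r}|B_r|\to\infty$, infinitely many integers $r$ satisfy
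\begin{equation}\label{record}
|B_n|\leq\kappa^{n-r}|B_r|\quad\text{for }0\leq n\leq r.
\end{equation}
Let ${\rm Per}_k$ be the set of points of $\Sigma$ whose orbit has at most $k$ elements. It is finite, because a finitely generated group has only finitely many subgroups of each finite index. As $\theta^r|B_r|\to\infty$, we can choose integers $r_1<r_2<\cdots$ which satisfy \eqref{record} and
\begin{equation}\label{sparse}
|B_{r_k}|\geq10\,|{\rm Per}_k|,\qquad\theta^{r_k}|B_{r_k}|\geq4\sum_{j<k}\theta^{r_j}|B_{r_j}|.
\end{equation}
Let $E_k$ be the union of the $r_k$-cylinders which meet ${\rm Per}_k$, and put
$$\phi_0=\sum_{k\geq1}\theta^{r_k}1_{E_k}.$$
This function belongs to $\Lip(\Sigma,d_\theta)$, with $\Lip(\phi_0)\leq1/(1-\theta)$.

Let $\nu$ be a periodic measure on an orbit with $k$ elements, and write $r=r_k$. Choose $x$ at random with law $\nu$. Obtain $x'$ from $x$ by adding $1$ modulo $p$ at each site independently with probability $1/|B_r|$. The law $\nu'$ of $x'$ is invariant.

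Given $x$, the restriction $x'|_{B_r}$ equals $x|_{B_r}$ with probability at most $1/e$. It equals any other given pattern with probability at most $1/|B_r|$. By \eqref{sparse}, $\nu'(E_k)\leq1/e+1/10<1/2$. For $j\geq k$ we have $\nu(E_j)=1$, and for $j<k$ we have $\nu'(E_j)-\nu(E_j)\leq|B_{r_j}|/|B_r|$. Using \eqref{sparse} again,
\begin{equation}\label{gain}
\int\phi_0\,d\nu'-\int\phi_0\,d\nu\leq-\frac{\theta^r}{2}+\frac{1}{|B_r|}\sum_{j<k}\theta^{r_j}|B_{r_j}|\leq-\frac{\theta^r}{4}.
\end{equation}
On the other hand, \eqref{record} shows that the expectation of $d_\theta(x,x')$ is at most
$$\theta^r+\sum_{n=0}^r\theta^n\frac{|B_n|}{|B_r|}\leq M\theta^r,\quad\text{where }M=1+\sum_{i\geq0}(\theta\kappa)^{-i}<\infty.$$
Hence $\left|\int\psi\,d\nu'-\int\psi\,d\nu\right|<\theta^r/4$ whenever $\Lip(\psi)<1/(4M)$. By \eqref{gain}, $\nu$ is not $(\phi_0+\psi)$-minimizing for such $\psi$. The constant $M$ does not depend on $\nu$, so these functions $\phi_0+\psi$ form the required open set.
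\end{proof}

\end{document}
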